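\documentclass[amsmath,amssymb,twocolumn,pra,notitlepage]{revtex4-1}
\usepackage{amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal circuit depth for mitigating algorithmic errors in Hamiltonian simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algorithmic error of a product formula can be suppressed by extrapolating over the number of Trotter steps. For a formula of order $p$, normalised time $T$ and bias $\eps$, the best existing bound is $O(T^{1+1/p}\log(1/\eps))$ steps, with a sampling overhead that grows as $\eps$ decreases. In this work, we first construct an extrapolation whose overhead is arbitrarily close to one and which needs only $O(T^{1+1/p}\log^{1-1/p}(1/\eps))$ steps when $\log(1/\eps)\le T$. We then prove that its second-order version is optimal. If even one term of the generator cannot be run backwards, the least depth of any combination of product formulas with constant overhead is $\Theta(T^{3/2}\sqrt{\log(1/\eps)})$ at long times. We also obtain matching bounds in the system size and in the high-precision limit. Finally, we determine, up to constants in the exponent, how many runs are needed when the depth is restricted or the steps are noisy, for arbitrary post-processing.
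\end{abstract}

\maketitle

\section{Introduction}

Product formulas are the simplest way to simulate quantum dynamics on a quantum computer \cite{Lloyd,Suzuki}. The generator is split into terms whose evolutions can be implemented, and these are alternated over $N$ short steps. A formula of order $p$ leaves an algorithmic error $O(T^{p+1}/N^p)$, where $T$ is the evolution time multiplied by the strength of the generator. Every step also adds physical noise, so a given device has a best Trotter number $N_{\rm opt}$ and a corresponding error floor \cite{Knee}.

Endo \emph{et al.} \cite{Endo} proposed to go below this floor by treating $1/N$ like the noise rate in zero-noise extrapolation \cite{Li,Temme}. They showed that combining $m$ Trotter numbers lowers the first-order error from $O(1/N)$ to $O(1/N^m)$, and that the method can be used together with physical error mitigation. The price is a larger variance. If the weights of the combination have $1$-norm $\Gamma$, about $\Gamma^2$ times as many runs are needed.

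Low, Kliuchnikov and Wiebe \cite{LKW} found Trotter numbers for which $\Gamma=O(\log m)$, and Rendon, Watkins and Wiebe \cite{Rendon} developed a related Chebyshev interpolation. Writing $\ell=\ln(1/\eps)$ for bias $\eps$, Watson and Watkins \cite{WW} obtained, for symmetric formulas, a largest Trotter number $K$ and an overhead
\begin{equation}\label{eq:old}
K=O(T^{1+1/p}\ell),\qquad \Gamma=O(\ln\ell).
\end{equation}
This is also the scaling in the most recent treatment \cite{WangWatson}. The analysis has been extended to local Hamiltonians \cite{Mizuta,MWW} and to local Lindbladians on $n$ sites, where $\widetilde O(\sqrt n\,T^{3/2})$ second-order steps suffice \cite{WangLind}. The joint mitigation of physical and algorithmic errors is studied in Refs.~\cite{ML,Hakkaku,MTE,Zhou}. These results are upper bounds, and they leave open how shallow the circuits can be.

The answer depends on which operations are available. If every term can be run backwards, a single product formula with $O(T\log^{4/3+o(1)}(T/\eps))$ exponentials suffices at long times \cite{MDK}. If additional Pauli operations can be inserted, the Trotter error can be compensated directly \cite{HNCC}. However, dissipative terms cannot be run backwards, and neither can the native interaction of many analogue devices. A product formula then has order at most two \cite{Sheng,Suzuki,GK,BC}. That barrier does not cover signed combinations of circuits, which reach any order. To our knowledge, no superlinear lower bound has been published for such combinations.

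In this work, we improve Eq.~\eqref{eq:old} at every order and determine the optimal depth in the absence of backward evolution. In Sec.~\ref{sec:results}, we state the results. In Sec.~\ref{sec:weights}, we construct Trotter numbers with constant overhead, and in Sec.~\ref{sec:upper} we use them to replace $\ell$ by $\ell^{1-1/p}$. In Sec.~\ref{sec:lower}, we prove the matching lower bound for $p=2$, which applies to arbitrary step sizes, orderings and post-processing. In Sec.~\ref{sec:noise}, we include physical errors, and we conclude in Sec.~\ref{sec:discussion}.

\section{The optimal number of Trotter steps}\label{sec:results}

\subsection{Setting}

We wish to estimate $\tr[O e^{t\cL}(\rho)]$, where $\|O\|\le1$ and $\cL=\sum_j\cL_j$. Each $\cL_j$ is a finite-dimensional Lindbladian, which includes the Hamiltonian case $\cL_j=-i[H_j,\cdot\,]$. Superoperators are measured in the diamond norm. We consider two classes of generators.

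In the \emph{general class}, $t\sum_j\|\cL_j\|\le T$, and we set $n=1$. In the \emph{local class}, there are $n$ sites and $\cL_j=\sum_X\cL_{j,X}$, where $\cL_{j,X}$ acts on a set $X$ of at most $k$ sites. We require $\sum_j\sum_{X\ni i}\|\cL_{j,X}\|\le g$ for every site $i$, and set $T=gt$. Throughout, $T\ge1$, $\eps\le e^{-2}$, and
\begin{equation}
\ell=\ln(1/\eps),\qquad d=\frac{\ell}{\ln(e+\ell/T)}.
\end{equation}

A formula of order $p$ is a product
\begin{equation}
\cS(\tau)=e^{a_V\tau\cL_{j_V}}\cdots e^{a_1\tau\cL_{j_1}}=e^{\tau\cL}+O(\tau^{p+1}),
\end{equation}
with $\sum_{v:j_v=j}|a_v|\le\Upsilon$ for each $j$, where $\Upsilon\ge1$. Negative $a_v$ are allowed only for Hamiltonian terms. The same factors in the opposite order give $\cS^R(\tau)=\cS(-\tau)^{-1}$. Choosing between the two orderings with one coin flip per run implements
\begin{equation}
\cM_N=\tfrac12\big[\cS(t/N)^N+\cS^R(t/N)^N\big].
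\end{equation}
For a symmetric formula the coin is unnecessary.

To estimate the output of $\sum_j\gamma_j\cM_{N_j}$, we draw $j$ with probability proportional to $|\gamma_j|$ and reweight the measured outcome. If $\sum_j|\gamma_j|\le\Gamma$, Hoeffding's inequality gives statistical error $\eps$ after $O(\Gamma^2/\eps^2)$ runs. We call $\Gamma\ge1$ the \emph{cost}. Below, $c$ and $C$ denote positive constants that may change from line to line. They may depend on $p$, $\Upsilon$, $k$ and any other quantity declared to be fixed.

\subsection{Main results}

\begin{theorem}\label{thm:upper}
Fix a formula of order $p\ge1$ and a cost $\Gamma>1$. There are explicit integers $K=N_0>\dots>N_m$ and weights with $\sum_j|\gamma_j|\le\Gamma$ such that
\begin{equation}
\Big\|\sum_j\gamma_j\cM_{N_j}-e^{t\cL}\Big\|\le\eps
\end{equation}
for every generator in the class. For the general and local classes, respectively,
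\begin{align}
K&=O\big(T^{1+1/p}\ell^{1-1/p}+d^2\big),\label{eq:Kgen}\\
K&=O\big(n^{1/p}T^{1+1/p}\ell^{1-1/p}+T\ell\ln(nT/\eps)\big).\label{eq:Kloc}
\end{align}
\end{theorem}

The first term of Eq.~\eqref{eq:Kgen} dominates when $\ell\le T$. For the first-order formula used in Ref.~\cite{Endo}, the depth is then $O(T^2)$ for every $\eps\ge e^{-T}$.

For the lower bounds, it is enough to consider Hamiltonians with two terms, $H=A+B$. A \emph{forward circuit} of depth at most $K\ge1$ is
\begin{equation}\label{eq:forward}
W=e^{-ia_KA}e^{-ib_KB}\cdots e^{-ia_1A}e^{-ib_1B}e^{-ia_0A},
\end{equation}
with $b_j\ge0$ and arbitrary real $a_j$. Its \emph{duration} is $\sum_j|a_j|+\sum_jb_j$. The symmetric second-order (Strang) formula with $N$ steps has depth $N$ and duration $2t$.

A \emph{linear scheme} is a finite combination $\sum_W\gamma_W\tr[OW\rho W^\dagger]$ with $\sum_W|\gamma_W|\le\Gamma$. Its circuits and weights may depend on $t$, $\eps$ and the class. Its bias is its worst-case error over $A$, $B$, $\rho$ and $O$. Extrapolations, multi-product formulas and randomised formulas without backward steps are all of this form.

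\begin{theorem}\label{thm:optimal}
Fix $\Gamma>1$. The least depth of a linear scheme with cost $\Gamma$ and bias $\eps$ is
\begin{enumerate}
\item[(a)] $\Theta(T^{3/2}\sqrt\ell)$ for the general class, if $T\ge C\ell$;
\item[(b)] $\Theta(\sqrt{nT^3\ell})$ for the local class, if $nT\ge C\ell\ln^2(nT/\eps)$;
\item[(c)] $\Theta(T^{3/2}\sqrt\ell+d^2)$ for the general class and all $T$ and $\eps$, if the duration is at most $Dt$ for a fixed $D\ge2$.
\end{enumerate}
In each case, the optimum is attained by Theorem~\ref{thm:upper} with the Strang formula.
\end{theorem}

Nonlinear fits and adaptive strategies are covered by the following notion. A \emph{protocol} selects $M$ forward circuits, possibly adaptively and at random. It applies each to a fresh copy of $\rho$ and measures $O$, and it has no other access to the instance. It must return an estimate with error at most $\eps$ with probability at least $2/3$.

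In the \emph{noisy} model, each application of $B$ is followed by $e^{r\cD}$. Here, $\cD$ is an unknown Lindbladian with $\|\cD\|\le\beta$, and the protocol chooses the boost factors $r\ge1$, as in Refs.~\cite{Li,Temme,Endo}. We assume that a protocol has some finite bound on its depths, durations and boost factors, which may be arbitrarily large. Without mitigation, the Strang formula has error $O(T^3/N^2+\beta N)$. Balancing the two terms gives
\begin{equation}
N_{\rm opt}=T\beta^{-1/3},\qquad \eta=T\beta^{2/3},
\end{equation}
where $\eta$ is the scale of the error floor.

\begin{theorem}\label{thm:samples}
Consider the general class. Set $Q=T^3/K^2$ for noiseless protocols of depth at most $K$, or $Q=\eta$ for noisy protocols of any depth. Suppose that $Q(\ell+Q)\ge1$ and $T\ge C(\ell+Q)^2$. Then the least number of runs obeys
\begin{equation}\label{eq:samples}
\frac{c}{\eps^2}\,e^{c\sqrt{Q(\ell+Q)}}\le M\le\frac{C}{\eps^2}\,e^{C\sqrt{Q(\ell+Q)}}.
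\end{equation}
In the noisy model, the upper bound is attained with at most $\lceil N_{\rm opt}\rceil$ Strang steps.
\end{theorem}

\section{Extrapolation with constant cost}\label{sec:weights}

\subsection{Trotter numbers and weights}

For nodes $0<x_0<\dots<x_m$, the Richardson weights
\begin{equation}\label{eq:weights}
\gamma_j=\prod_{i\ne j}\frac{x_i}{x_i-x_j}
\end{equation}
evaluate the interpolating polynomial at $x=0$. Clustering the nodes near $x_0$ is a known way to keep these weights small \cite{LKW,Krebsbach}. We use a condition on the clustering that can be maintained exactly while rounding to integer Trotter numbers.

\begin{lemma}\label{lem:cost}
Let $x_j=x_0+u_j^2$, where $u_0=0$ and $0<h\le u_1\le u_2/2\le\dots\le u_m/m$. Then
\begin{equation}
\sum_j|\gamma_j|\le\cosh(\pi\sqrt{x_0}/h).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\sqrt{x_0}/h$. Since $u_i\ge ih$,
\begin{equation}
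\gamma_0=\prod_{i=1}^m\Big(1+\frac{x_0}{u_i^2}\Big)\le\prod_{i=1}^\infty\Big(1+\frac{w^2}{i^2}\Big)=\frac{\sinh\pi w}{\pi w}.
\end{equation}
For $j\ge1$, Eq.~\eqref{eq:weights} can be written as
\begin{equation}
|\gamma_j|=\gamma_0\,\frac{x_0}{x_j}\prod_{i\ge1,\,i\ne j}\big|1-u_j^2/u_i^2\big|^{-1}.
\end{equation}
Because $u_i/i$ is nondecreasing, $|1-u_j^2/u_i^2|\ge|1-j^2/i^2|$ both for $i<j$ and for $i>j$. The product is therefore at most
\begin{equation}
\prod_{i\ge1,\,i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(m!)^2}{(m-j)!\,(m+j)!}\le2.
\end{equation}
Also, $x_0/x_j\le w^2/(w^2+j^2)$. The identity $1+2\sum_{j\ge1}w^2/(w^2+j^2)=\pi w\coth\pi w$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:nodes}
Let $m$ and $K$ be positive integers, and let $N_*$ satisfy
\begin{equation}\label{eq:nodecond}
N_*\ge8m,\quad K\ge2N_*,\quad K^3\ge128\,m^2N_*^2.
\end{equation}
There are integers $K=N_0>\dots>N_m\ge N_*$ such that the weights for $x_j=N_j^{-2}$ obey
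\begin{equation}\label{eq:cosh}
\sum_j|\gamma_j|\le\cosh(4\pi mN_*/K).
\end{equation}
\end{lemma}

\begin{proof}
Set $h_0=h=1/(4mN_*)$, so that $m^2h\le1/32$ and $K^{-3}\le h^2/8$. For $j=1,\dots,m$, define
\begin{equation}\label{eq:greedy}
\begin{gathered}
y_j=K^{-2}+j^2h_{j-1}^2,\qquad N_j=\lfloor y_j^{-1/2}\rfloor,\\
h_j=\frac1j\sqrt{N_j^{-2}-K^{-2}}.
\end{gathered}
\end{equation}
We show by induction that $h_{j-1}\le h_j\le2h$. If $h_{j-1}\le2h$, then $\sqrt{y_j}\le1/K+2mh\le1/8$. Hence,
\begin{equation}
y_j\le N_j^{-2}\le\frac{y_j}{(1-\sqrt{y_j})^2}\le y_j+3y_j^{3/2}.
\end{equation}
Using $y_j^{3/2}\le\sqrt2\,(K^{-3}+8j^3h^3)$, we find
\begin{equation}
0\le h_j^2-h_{j-1}^2\le3\sqrt2\,\big(K^{-3}j^{-2}+8jh^3\big).
\end{equation}
Summing these increments gives $h_j^2-h^2\le7K^{-3}+34m^2h^3\le3h^2$, which closes the induction.

The numbers $u_j=jh_j$ are strictly increasing and satisfy the hypothesis of Lemma~\ref{lem:cost}, which gives Eq.~\eqref{eq:cosh}. Finally, $x_m\le K^{-2}+4m^2h^2\le N_*^{-2}$.
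\end{proof}

In particular, any fixed cost $\Gamma>1$ is reached with $K=O(mN_*)$.

\subsection{Extrapolation error}

Let $F$ be analytic on $|x|\le R$, where $R>x_m$. Hermite's formula \cite{Trefethen} expresses the interpolation error at zero as
\begin{equation}
F(0)-\sum_j\gamma_jF(x_j)=\oint_{|x|=R}\frac{F(x)\,dx}{2\pi i\,x}\prod_j\frac{x_j}{x_j-x}.
\end{equation}
Therefore,
\begin{equation}\label{eq:hermite}
\Big\|F(0)-\sum_j\gamma_jF(x_j)\Big\|\le\max_{|x|=R}\|F(x)\|\prod_{j=0}^m\frac{x_j}{R-x_j}.
\end{equation}

\section{Error mitigation for algorithmic errors}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. The only property of the product formula that we need is the following, which is proved in Appendix~\ref{app:generator}.

\begin{lemma}\label{lem:analytic}
There is a constant $C_0\ge1$ with the following property. Let $q=1$ for the general class, and let $q$ be any positive integer for the local class. There is a function $F$, analytic on $|x|\le(C_0qT)^{-2}$, with $F(0)=e^{t\cL}$ and
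\begin{equation}\label{eq:growth}
\|F(x)\|\le\exp\big(C_0nT^{p+1}|x|^{p/2}\big).
\end{equation}
For $N\ge C_0qT$, we have $\cM_N=F(N^{-2})$ in the general class, and
\begin{equation}\label{eq:trunc}
\|\cM_N-F(N^{-2})\|\le\exp(Nne^{-q})-1
\end{equation}
in the local class.
\end{lemma}

The analysis behind Eq.~\eqref{eq:old} keeps the exponent in Eq.~\eqref{eq:growth} below a constant at every node. This is more than is needed, because extrapolation of order $m$ can absorb a growth of $e^m$. We may thus include circuits that are too shallow to approximate the evolution on their own. Choose
\begin{equation}\label{eq:Nstar}
N_*=\max\Big\{4\Big(\frac{C_0nT^{p+1}}{m}\Big)^{1/p},\ 4C_0qT,\ 8m\Big\}
\end{equation}
and $R=10/N_*^2$. Then $F$ is analytic on $|x|\le R$, and $\|F\|\le e^m$ there. The nodes of Lemma~\ref{lem:nodes} obey $x_j/(R-x_j)\le1/9$, so Eq.~\eqref{eq:hermite} gives
\begin{equation}\label{eq:bias}
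\Big\|e^{t\cL}-\sum_j\gamma_jF(x_j)\Big\|\le e^m9^{-m-1}\le e^{-m-2}.
\end{equation}

For the general class with $\ell\le T$, take $m=\lceil\ell\rceil$. The first entry in Eq.~\eqref{eq:Nstar} dominates up to a constant, and $K=O(mN_*)=O(T^{1+1/p}\ell^{1-1/p})$.

For the general class with $\ell>T$, take instead $m=\lceil2d\rceil$, $N_*=8C_0m$ and $R=(C_0T)^{-2}$. Here $m\ge T$, $\|F\|\le e^T$ on $|x|\le R$, and $x_j/(R-x_j)\le e^{-4}(T/m)^2$. The error in Eq.~\eqref{eq:hermite} is at most $(T/em)^m$. With $y=\ell/T>1$, the inequality $\ln z\le2\sqrt z/e$ gives
\begin{equation}
\frac{em}{T}\ge\frac{2ey}{\ln(e+y)}\ge\frac{e^2y}{\sqrt{e+y}}\ge\sqrt{e+y}.
\end{equation}
Hence, the error is at most $(e+y)^{-d}=\eps$, and $K=O(d^2)$. This proves Eq.~\eqref{eq:Kgen}.

For the local class, take $m=\lceil\ell\rceil$, $q=\lceil C\ln(nT/\eps)\rceil$ and the $N_*$ of Eq.~\eqref{eq:Nstar}. Then $K=O(mN_*)$ obeys Eq.~\eqref{eq:Kloc}. Since $K$ is at most $q$ times a fixed polynomial in $nT/\eps$, a large enough $C$ ensures $\Gamma[\exp(Kne^{-q})-1]\le\eps/2$. Together with Eqs.~\eqref{eq:trunc} and \eqref{eq:bias}, this proves Theorem~\ref{thm:upper}. The case $p=2$ gives the upper bounds in Theorem~\ref{thm:optimal}.

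\section{The limit of algorithmic error mitigation}\label{sec:lower}

In this section, we construct a Hamiltonian whose exact dynamics produce a signal that is almost absent from every shallow forward circuit. We write $I_\nu$ for the modified Bessel functions.

\begin{proposition}\label{prop:hard}
Let $C_1=9216$ and $c_1=1/(512\times18432)$. Suppose that $nT\ge C_1\ell$ and $K\ge T$, and set
\begin{equation}
\zeta=c_1\frac{nT^3}{K^2},\qquad s=\sqrt{\zeta(\zeta+\ell)}.
\end{equation}
For every finite $b_{\max}$, there are a Hamiltonian $A+B$ in the local class, an observable with $O^2=1$, and two states $\rho_\pm$ with the following properties. The exact expectation values at time $t$ are $\pm2\eps$. Every forward circuit $W$ of depth at most $K$ with $\sum_jb_j\le b_{\max}$ gives expectation values $\pm\delta_W$, where
\begin{equation}\label{eq:leak}
|\delta_W|\le8\eps/I_1(s).
\end{equation}
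For $n=1$, the Hamiltonian lies in the general class. The bound $b_{\max}$ affects only the dimension of the sites.
\end{proposition}

The idea is to give $B$ a real parameter $\lambda$ that has no effect on the exact signal. Continued into the lower half-plane, $\lambda$ becomes a loss rate, and every forward circuit suffers this loss. A suitable average over real $\lambda$ then transfers the suppression back to a Hermitian problem.

\subsection{The Hamiltonian}

Each site has a control qubit, with projector $\Pi=\ket1\!\bra1$, and a spin, with Pauli operator $X$ and projector $P=\ket1\!\bra1$. For $\lambda,\mu\in[-1,1]$, let
\begin{equation}
A=-\sum_{i=1}^n\Pi_iX_i,\quad B=\sum_{i=1}^n\Pi_i(X_i+\lambda P_i+\mu).
\end{equation}
The superoperator norms add up to at most $8$ per site, so we choose units in which $t=T/8$.

The spins start in $\ket{0\cdots0}$ and the controls in $(\ket{0\cdots0}+e^{i\vartheta}\ket{1\cdots1})/\sqrt2$. The observable $O$ is the product of the Pauli $x$ operators of all controls. The exact value at time $t$ is $\mathrm{Re}\,e^{i\vartheta-in\mu t}$. A circuit with $b=\sum_jb_j$ instead gives
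\begin{equation}\label{eq:signal}
\mathrm{Re}\big[e^{i\vartheta-in\mu b}\phi_W(\lambda)\big],
\end{equation}
where
\begin{equation}
\phi_W(\lambda)=\Big(\bra0e^{ia_KX}e^{-ib_K(X+\lambda P)}\cdots e^{ia_0X}\ket0\Big)^n
\end{equation}
is an entire function of $\lambda$.

\subsection{Loss in a forward circuit}

\begin{lemma}\label{lem:loss}
Let $\mathrm{Im}\,\lambda=-y\le0$. Then $e^{-i\tau(X+\lambda P)}$ is a contraction for every $\tau\ge0$. If also $\tau\le1$ and $|\lambda|\tau\le1$, its norm is at most $\exp(-y\tau^3/144)$.
\end{lemma}

\begin{proof}
Let $\psi(u)=e^{-iu(X+\lambda P)}\psi(0)$ with $\|\psi(0)\|=1$. Then $d\|\psi\|^2/du=-2y|\psi_1|^2$, which proves the first claim.

Put $E=\int_0^\tau|\psi_1|^2du$, so that $\int_0^\tau|\psi_1|\,du\le\sqrt{\tau E}$. Integrating $\psi_0'=-i\psi_1$ and $\psi_1'=-i\psi_0-i\lambda\psi_1$ gives, for $0\le u\le\tau$,
\begin{equation}
\big|\psi_1(u)-\psi_1(0)+iu\psi_0(0)\big|\le(\tau+|\lambda|)\sqrt{\tau E}.
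\end{equation}
The norm of $\psi_1(0)-iu\psi_0(0)$ in $L^2[0,\tau]$ is therefore at most $3\sqrt E$.

The Gram matrix of the functions $1$ and $u$ on this interval has determinant $\tau^4/12$ and trace $\tau+\tau^3/3$. Its smaller eigenvalue is thus at least $\tau^3/16$. Hence, $E\ge\tau^3/144$, and $\|\psi(\tau)\|^2=1-2yE\le\exp(-2y\tau^3/144)$.
\end{proof}

Set
\begin{equation}
\tau=\frac{t}{4K},\quad \kappa=\frac\ell2,\quad \omega=\kappa+\zeta,\quad R=\sqrt{1+\frac\omega\zeta}.
\end{equation}
With these definitions, $\zeta=nK\tau^3/288$ and $s^2=\omega^2-\kappa^2$. The assumptions of Proposition~\ref{prop:hard} give $\tau\le1/32$ and
\begin{equation}
R^2\tau^2=2\tau^2+\frac{1152\kappa}{nt}\le1.
\end{equation}

Suppose that $b\ge t/2$. Then $\sum_j\lfloor b_j/\tau\rfloor\ge b/\tau-K\ge K$, so the circuit contains at least $K$ disjoint stretches of evolution under $B$ of length $\tau$. We apply the second part of Lemma~\ref{lem:loss} to these stretches. All other factors are contractions, and we obtain
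\begin{equation}\label{eq:decay}
|\phi_W(\lambda)|\le e^{2\zeta\,\mathrm{Im}\,\lambda}\quad\text{for }\mathrm{Im}\,\lambda\le0,\ |\lambda|\le R.
\end{equation}

\subsection{Averaging over the parameters}

We use a window of the Kaiser--Bessel type familiar from signal processing \cite{Kaiser},
\begin{equation}
f_\omega(\lambda)=\frac{\sinh(\omega\sqrt{1-\lambda^2})}{\pi I_1(\omega)},\qquad -1\le\lambda\le1.
\end{equation}
Differentiating the identity
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}e^{\omega\sin\theta-iu\cos\theta}d\theta=I_0(\sqrt{\omega^2-u^2})
\end{equation}
with respect to $\omega$ shows that $f_\omega$ is a probability density with
\begin{equation}\label{eq:fourier}
\int f_\omega(\lambda)e^{-iu\lambda}d\lambda=\frac{J(\sqrt{\omega^2-u^2})}{J(\omega)},
\end{equation}
where
\begin{equation}
J(z)=\frac{2I_1(z)}{z}=\frac2\pi\int_{-1}^1e^{zv}\sqrt{1-v^2}\,dv.
\end{equation}
The last integral shows that $|J|\le1$ on the imaginary axis. For $z\ge0$, it gives $0\le(\ln J)'\le1$ and, by restricting to $v\ge1/2$, $J(z)\ge e^{z/2}/6$. In particular,
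\begin{equation}\label{eq:sigma}
\sigma:=\int f_\omega(\lambda)e^{-i\kappa\lambda}d\lambda=\frac{J(s)}{J(\omega)}\ge e^{s-\omega}\ge e^{-\kappa}=\sqrt\eps.
\end{equation}

\begin{lemma}\label{lem:window}
Every entire function $\phi$ that satisfies Eq.~\eqref{eq:decay} obeys
\begin{equation}
\Big|\int f_\omega(\lambda)e^{-i\kappa\lambda}\phi(\lambda)\,d\lambda\Big|\le\frac{3\sigma}{I_1(s)}.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $\lambda=\cos z$, which makes the integrand entire in $z$. Replace the segment $[0,\pi]$ by the other three sides of the rectangle of height $\xi$ above it, where $\cosh\xi=R$. The new path lies in the region $\mathrm{Im}\,\lambda\le0$, $|\lambda|\le R$. We claim that on this path
\begin{equation}\label{eq:contour}
\big|\sinh(\omega\sin z)\,e^{-i\kappa\lambda}\phi(\lambda)\big|\le1.
\end{equation}

On the vertical sides, $\lambda$ is real and $\sin z$ is imaginary, so each factor has modulus at most one. On the top side, let $y=-\mathrm{Im}\,\lambda$. Then $\mathrm{Re}\sin z=y\coth\xi$, and
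\begin{equation}
\omega\coth\xi=\sqrt{\omega(\omega+\zeta)}\le\omega+\zeta=\kappa+2\zeta.
\end{equation}
The growth of the first factor is thus cancelled by the bounds $e^{-\kappa y}$ and $e^{-2\zeta y}$ on the other two. This proves Eq.~\eqref{eq:contour}.

In the $\lambda$ plane, the path consists of two real segments and half an ellipse, of total length at most $2\pi R$. The integral is therefore at most
\begin{equation}
\frac{2R}{I_1(\omega)}=\frac{2Rs}{\omega}\,\frac{\sigma}{I_1(s)}.
\end{equation}
The result follows from $R^2s^2=(\omega+\zeta)(\omega+\kappa)\le9\omega^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Draw $\lambda$ from $f_\omega$ and $\mu$ independently from $f_{nt/2}$, and set $\vartheta=n\mu t-\kappa\lambda$. The averaged exact value is $\sigma$. By Eq.~\eqref{eq:signal}, the averaged circuit value is
\begin{equation}
\chi(b)\,\mathrm{Re}\int f_\omega(\lambda)e^{-i\kappa\lambda}\phi_W(\lambda)\,d\lambda,
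\end{equation}
where $\chi(b)=\int f_{nt/2}(\mu)e^{-in\mu(b-t)}d\mu$ is real and $|\chi|\le1$.

For $b\ge t/2$, Lemma~\ref{lem:window} bounds this value by $3\sigma/I_1(s)$. For $b<t/2$, Eq.~\eqref{eq:fourier} gives $|\chi(b)|\le1/J(nt/2)\le6e^{-nt/4}$. Our assumptions imply $\omega\le nt/768$ and $nt\ge2304$. Since $\sigma\ge e^{-\omega}$ and $I_1(s)\le e^\omega$, we have
\begin{equation}
6e^{-nt/4}\le3e^{-2\omega}\le3\sigma/I_1(s).
\end{equation}
The same bound therefore holds for all circuits.

It remains to turn the average into a single instance. For $b\le b_{\max}$, Eq.~\eqref{eq:signal} is Lipschitz in $(\lambda,\mu)$, uniformly in $W$. We can thus replace the distribution by a finitely supported one whose exact value $\sigma'$ exceeds $2\eps$ and whose circuit values are at most $4\sigma'/I_1(s)$ in modulus. Give every site a register that stores $(\lambda,\mu)$, and let $\lambda$ and $\mu$ in $B$ be the corresponding diagonal operators. Take the mixed initial state in which all registers hold the same random pair.

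Replacing $\vartheta$ by $\vartheta+\pi$ reverses the sign of every expectation value. Mixing these two states rescales all values by $\pm2\eps/\sigma'$, which defines $\rho_\pm$.
\end{proof}

\subsection{Depth and number of runs}

A linear scheme with bias $\eps$ must output at least $\eps$ on $\rho_+$. By Eq.~\eqref{eq:leak} and the lower bound on $J$,
\begin{equation}\label{eq:Gammalow}
\Gamma\ge I_1(s)/8\ge s\,e^{s/2}/96.
\end{equation}
Hence, $s\le C\ln(e\Gamma)$. Since $s^2\ge c_1nT^3\ell/K^2$, it follows that
\begin{equation}\label{eq:Klow}
K\ge c\,\frac{\sqrt{nT^3\ell}}{\ln(e\Gamma)}
\end{equation}
whenever $nT\ge C_1\ell$ and $\ln(e\Gamma)\le c\sqrt{nT\ell}$. The second condition removes the assumption $K\ge T$. Indeed, a shallower scheme also has depth at most $\lceil T\rceil\le2T$, and the bound for that depth would contradict the condition.

For fixed $\Gamma$, the second condition fails only when $nT\ell$ is bounded, in which case $K\ge1$ is enough. This proves parts (a) and (b) of Theorem~\ref{thm:optimal}. Part (c) follows from the rescaling argument in Appendix~\ref{app:precision}.

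For protocols, we use the standard two-point argument, which also underlies sampling bounds for physical error mitigation \cite{Takagi}. A successful protocol distinguishes $\rho_+$ from $\rho_-$, so its two distributions of transcripts have total variation distance at least $1/3$.

Let $\delta=8\eps/I_1(s)$. Each run returns a sign with mean $\pm\delta_W$. For $\delta\le1/2$, the relative entropy between these two distributions is
\begin{equation}
\delta_W\ln\frac{1+\delta_W}{1-\delta_W}\le4\delta^2.
\end{equation}
The chain rule and Pinsker's inequality give $1/9\le2M\delta^2$, also for adaptive protocols. For $\delta>1/2$, this inequality follows from $M\ge1$. Therefore,
\begin{equation}\label{eq:Mlow}
M\ge\frac{I_1(s)^2}{1152\,\eps^2}.
\end{equation}

\section{Physical and algorithmic errors together}\label{sec:noise}

We now prove Theorem~\ref{thm:samples}, starting with the noiseless case. The assumption $T\ge C(\ell+Q)^2$ implies $T\ge C_1\ell$ and $K\ge T$. Equation~\eqref{eq:Mlow}, with $n=1$ and $I_1(s)\ge se^{s/2}/12$, gives the lower bound in Eq.~\eqref{eq:samples}.

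For the upper bound, take $p=2$ and $m=\lceil64C_0(\ell+Q)\rceil$. Equation~\eqref{eq:Nstar} becomes $N_*=4\sqrt{C_0T^3/m}$, and our choice of $m$ ensures $K\ge2N_*$. The last condition in Eq.~\eqref{eq:nodecond} is equivalent to $T^3\ge(2048C_0m)^2Q^3$, which again follows from the assumption on $T$. By Eqs.~\eqref{eq:cosh} and \eqref{eq:bias}, the bias is at most $\eps/4$ and the cost is
\begin{equation}\label{eq:Galg}
\Gamma_{\rm alg}\le\cosh\big(16\pi\sqrt{C_0mQ}\big)\le e^{C\sqrt{Q(\ell+Q)}}.
\end{equation}
Hoeffding's inequality gives the upper bound in Eq.~\eqref{eq:samples}.

In the noisy case, let $K=\lceil N_{\rm opt}\rceil$. Then $\eta/4\le T^3/K^2\le\eta$ and $\eta\le\beta K\le2\eta$. As in Ref.~\cite{Endo}, we apply polynomial zero-noise extrapolation to each circuit and then extrapolate over the Trotter number.

With a common boost factor $r$, a circuit of depth at most $K$ is an entire function of $r$ with norm at most $e^{2\eta|r|}$. For an integer $m'\ge40\eta$, use the nodes
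\begin{equation}
r_j=1+\frac{j^2}{40\eta m'},\qquad j=0,\dots,m'.
\end{equation}
Lemma~\ref{lem:cost} gives $\Gamma_{\rm phys}\le\cosh(\pi\sqrt{40\eta m'})$. On the circle $|r|=10r_{m'}$, the norm is at most $e^{20\eta+m'/2}\le e^{m'}$. Equation~\eqref{eq:hermite} then bounds the error by $e^{-m'}$.

By Eq.~\eqref{eq:Galg}, some $m'=O(\ell+\eta)$ makes $\Gamma_{\rm alg}e^{-m'}\le\eps/4$. The total bias is at most $\eps/2$, and the total cost $\Gamma_{\rm alg}\Gamma_{\rm phys}$ is at most $e^{C\sqrt{\eta(\ell+\eta)}}$, as required.

For the lower bound, use the instance of Sec.~\ref{sec:lower} with $n=1$ and this $K$, together with the noise
\begin{equation}
\cD=-i\big[\tfrac12\beta\lambda\Pi,\cdot\,\big].
\end{equation}
It multiplies $\phi_W$ by $\exp(-i\lambda\beta\sum_jr_j/2)$, where the sum runs over the applications of $B$. This factor has modulus at most one in the lower half-plane. Circuits of depth at most $K$ with $b\ge t/2$ therefore still obey Eq.~\eqref{eq:decay}.

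For deeper circuits, the factor alone is at most $e^{\beta K\,\mathrm{Im}\,\lambda/2}$. Since $\zeta\le c_1\eta\le\beta K/4$, these circuits obey Eq.~\eqref{eq:decay} as well. The rest of the proof of Proposition~\ref{prop:hard} is unchanged, with the discretisation also chosen according to the bound on $\sum_jr_j$. Equation~\eqref{eq:Mlow} thus holds at every depth, with $\zeta=\Theta(\eta)$. This completes the proof of Theorem~\ref{thm:samples}.

\section{Discussion}\label{sec:discussion}

In this work, we lowered the depth of Trotter extrapolation by a factor $\log^{1/p}(1/\eps)$ at long times and reduced its sampling overhead to a constant. For evolutions with an irreversible term, we showed that the resulting second-order scheme has the optimal dependence on time, system size and precision. Unequal steps, random orderings and nonlinear fits cannot improve this scaling in the worst case. Comparison with Ref.~\cite{MDK} shows that backward evolution gives a polynomial advantage in $T$, which classical post-processing with polynomially many runs cannot replace.

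The results also support the choice in Ref.~\cite{Endo} of using only Trotter numbers up to $N_{\rm opt}$. In the regime of Theorem~\ref{thm:samples}, this depth gives the optimal exponent up to a constant at every target precision. When $\eta\ll\ell$, the overhead $e^{\Theta(\sqrt{\eta\ell})}$ is subpolynomial in $1/\eps$.

Our constants are not optimised, and we have not tested the schemes numerically. We prove optimality only for $p=2$. The lower bounds concern circuits built from the given terms, so they do not apply to methods that add correction gates \cite{HNCC} or use a known noise model. The dependence on $n$ is attained by a global observable, and local observables may be easier. Two natural questions remain: whether $\ell^{1-1/p}$ is optimal for $p>2$, and whether circuits of much longer duration can avoid the term $d^2$.

\appendix

\section{Error bound for the effective generator}\label{app:generator}

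Here we prove Lemma~\ref{lem:analytic}. Let $g=T/t$ in both classes. We construct a function $\cG(\tau)$, analytic for $|\tau|\le c/(qg)$, such that
\begin{equation}\label{eq:Gbound}
\|\cG(\tau)-\cL\|\le Cng(g|\tau|)^p.
\end{equation}
For real $\tau\ge0$ in this disc, $e^{\tau\cG(\tau)}$ and $e^{\tau\cG(-\tau)}$ will equal $\cS(\tau)$ and $\cS^R(\tau)$ in the general class. In the local class, they will approximate them within $\exp(ne^{-q})-1$.

Given such a function, define
\begin{equation}
F(x)=\tfrac12\big[e^{t\cG(t\sqrt x)}+e^{t\cG(-t\sqrt x)}\big].
\end{equation}
This is even in $\sqrt x$ and hence analytic in $x$. Since $e^{u\cL}$ is a channel for $u\ge0$, the Dyson series gives $\|e^{t(\cL+\mathcal V)}\|\le e^{t\|\mathcal V\|}$ for any $\mathcal V$, which proves Eq.~\eqref{eq:growth}. An error $\delta$ in one step grows to at most $(1+\delta)^N-1$ in $N$ steps, which proves Eq.~\eqref{eq:trunc}.

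\subsection{General class}

For $|\tau|\le\tau_0=\ln(3/2)/(\Upsilon g)$, we have $\|\cS(\tau)-1\|\le1/2$. The power series for $\ln\cS(\tau)$ converges there, and $\|\ln\cS(\tau)-\tau\cL\|\le2$. This difference is $O(\tau^{p+1})$, so the Schwarz lemma bounds it by $2(|\tau|/\tau_0)^{p+1}$. We take $\cG(\tau)=\tau^{-1}\ln\cS(\tau)$. The statement for $\cS^R$ follows from $\cS^R(\tau)=\cS(-\tau)^{-1}$.

\subsection{Local class}

We truncate the Magnus expansion, following the approach of Refs.~\cite{KMS,Mizuta,WangLind}. We give the argument in full because we need it for every order $p$.

An \emph{interaction} is a family $\Phi=\{\Phi_\alpha\}$ of superoperators with supports $X_\alpha$. Sums over continuous labels are read as integrals. Define
\begin{equation}
|\Phi|_1=\sum_\alpha\|\Phi_\alpha\|,\quad |\Phi|_\infty=\max_i\sum_{\alpha:\,i\in X_\alpha}\|\Phi_\alpha\|,
\end{equation}
so that $|\Phi|_1\le n|\Phi|_\infty$. Only terms with overlapping supports contribute to a commutator. If $\Phi$ is $k_1$-local and $\Psi$ is $k_2$-local, then $[\Phi,\Psi]$ is $(k_1+k_2)$-local and
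\begin{equation}\label{eq:comm}
\begin{aligned}
|[\Phi,\Psi]|_\infty&\le2(k_1+k_2)|\Phi|_\infty|\Psi|_\infty,\\
|[\Phi,\Psi]|_1&\le2k_2|\Phi|_\infty|\Psi|_1.
\end{aligned}
\end{equation}

Write $\cS(\tau)$ as the evolution over $u\in[0,1]$ generated by $\tau\cA(u)$, where $\cA(u)=Va_v\cL_{j_v}$ on the $v$th of $V$ equal intervals. With labels $(u,X)$, this is a $k$-local interaction with $|\cA|_\infty\le g':=\Upsilon g$. The Magnus terms have the form \cite{Strichartz}
\begin{equation}
\Omega_r(u)=\int_{[0,u]^r}w_r\,[\cA(u_1),[\cA(u_2),\dots,\cA(u_r)]]\,d^ru,
\end{equation}
where $w_r$ depends only on the ordering of $u_1,\dots,u_r$ and $|w_r|\le1$. Equation~\eqref{eq:comm} gives
\begin{equation}\label{eq:Omega}
|\Omega_r(u)|_\infty\le r!\,g'(2kg')^{r-1}.
\end{equation}
The integral $\int_0^1|\partial_u\Omega_r|_1du$ is at most $n$ times this bound, since $\partial_u\Omega_r$ collects the part of the cube where $\max_iu_i=u$.

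Let $\Omega(u)=\sum_{r=1}^q\tau^r\Omega_r(u)$, $\cG(\tau)=\Omega(1)/\tau$ and $z=2kg'q|\tau|$, and assume that $z\le1/4$. The order conditions say that $\Omega_1(1)=\cL$ and $\Omega_r(1)=0$ for $2\le r\le p$. Summing Eq.~\eqref{eq:Omega} over $p<r\le q$, with $r!\le(p+1)!\,q^{r-p-1}$, proves Eq.~\eqref{eq:Gbound}. Similarly, $r!\le q^{r-1}$ gives
\begin{equation}
|\Omega(u)|_\infty\le2g'|\tau|,\quad\int_0^1|\partial_u\Omega|_1du\le2ng'|\tau|.
\end{equation}

The map $e^{\Omega(u)}$ is the evolution generated by $\tau\cA(u)+\Delta(u)$, where
\begin{equation}
\Delta=\sum_{i\ge0}\frac{\mathrm{ad}_\Omega^i(\partial_u\Omega)}{(i+1)!}-\tau\cA.
\end{equation}
Both $\Omega$ and $\partial_u\Omega$ are $qk$-local. By Eq.~\eqref{eq:comm}, the $i$th commutator multiplies $|\cdot|_1$ by at most $2iz\le i/2$. Hence, $\int_0^1\|\Delta\|du\le5ng'|\tau|\le n$ for all complex $\tau$ with $z\le1/4$.

The full Magnus series solves the evolution equation order by order, so $\Delta=O(\tau^{q+1})$. For $z\le1/(4e)$, the Schwarz lemma improves the bound to $ne^{-q}$. For real $\tau\ge0$, the propagators of $\tau\cA$ are channels, and the Dyson series gives
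\begin{equation}
\|e^{\tau\cG(\tau)}-\cS(\tau)\|\le\exp(ne^{-q})-1.
\end{equation}
The same argument applies to $\cS^R$. Its formal logarithm is $-\ln\cS(-\tau)$, so its truncated generator is $\cG(-\tau)$.

\section{Lower bound at high precision}\label{app:precision}

Here we prove the lower bound in Theorem~\ref{thm:optimal}(c). If $T\ge C_1\ell$, then $d^2\le T^{3/2}\sqrt\ell$ and Eq.~\eqref{eq:Klow} suffices. Suppose therefore that $T<C_1\ell$, in which case $T^{3/2}\sqrt\ell=O(d^2)$. We show that a scheme of duration at most $Dt$ obeys
\begin{equation}\label{eq:highprec}
K\ge c\,\frac{d^2}{\ln(e\Gamma)}\qquad\text{if }\ln(e\Gamma)\le c\,d.
\end{equation}
For fixed $\Gamma$, the condition fails only for bounded $\ell$ and $T$, so this proves the theorem.

The idea is that a very accurate scheme remains accurate for stronger Hamiltonians. Set $m=\lfloor d\rfloor$ and $Z=m/(e^3DT)$, and assume first that $Z\ge1$. Fix an instance in the general class, and let $E(z)$ be the signed error of the scheme when $A$ and $B$ are multiplied by $z$. Then $|E(z)|\le\eps$ on $[-1,1]$.

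Because of the bound on the duration, $E$ is entire and its $r$th Taylor coefficient has modulus at most $2\Gamma(DT)^r/r!$. Let $E_m$ be the sum of the terms of degree less than $m$. For $|z|\le Z$,
\begin{equation}
|E(z)-E_m(z)|\le4\Gamma\Big(\frac{|z|}{e^2Z}\Big)^m.
\end{equation}
Chebyshev's extremal inequality gives $|E_m(Z)|\le(2Z)^m\max_{[-1,1]}|E_m|$. Therefore,
\begin{equation}
|E(Z)|\le(2Z)^m\eps+4\Gamma(2/e^2)^m+4\Gamma e^{-2m}.
\end{equation}
Since $2eZ\le\ell/T$, the definition of $d$ implies $(2Z)^m\eps\le e^{-m}$. Thus $|E(Z)|\le9\Gamma e^{-m}\le e^{-m/2}$ under the condition in Eq.~\eqref{eq:highprec}.

It follows that the scheme has bias at most $e^{-\ell'}$ on the general class with parameter $T'=ZT$, where $\ell'=T'/C_1\le m/2$. If $Z<1$, the same conclusion holds with $T'=T$, because then $\ell'<\ell$. In both cases $T'\ge m/(e^3D)$. Applying Eq.~\eqref{eq:Klow} to $T'$ and $\ell'$ proves Eq.~\eqref{eq:highprec}.

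At fixed $T$ and cost, the optimal depth is therefore $\Theta(\ell^2/\ln^2\ell)$. Even with $\Gamma=O(\ln\ell)$, it is $\Omega(\ell^2/(\ln^2\ell\,\ln\ln\ell))$. For the Strang formula, Eq.~\eqref{eq:old} should thus be read as a long-time statement, since it needs an additive term when $\eps\to0$ at fixed $T$.

\begin{thebibliography}{99}
\bibitem{Lloyd} S. Lloyd, Science \textbf{273}, 1073 (1996).
\bibitem{Suzuki} M. Suzuki, J. Math. Phys. \textbf{32}, 400 (1991).
\bibitem{Knee} G. C. Knee and W. J. Munro, Phys. Rev. A \textbf{91}, 052327 (2015).
\bibitem{Endo} S. Endo, Q. Zhao, Y. Li, S. Benjamin, and X. Yuan, Phys. Rev. A \textbf{99}, 012334 (2019), arXiv:1808.03623.
\bibitem{Li} Y. Li and S. C. Benjamin, Phys. Rev. X \textbf{7}, 021050 (2017).
\bibitem{Temme} K. Temme, S. Bravyi, and J. M. Gambetta, Phys. Rev. Lett. \textbf{119}, 180509 (2017).
\bibitem{LKW} G. H. Low, V. Kliuchnikov, and N. Wiebe, arXiv:1907.11679 (2019).
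\bibitem{Rendon} G. Rendon, J. Watkins, and N. Wiebe, Quantum \textbf{8}, 1266 (2024).
\bibitem{WW} J. D. Watson and J. Watkins, PRX Quantum \textbf{6}, 030325 (2025).
\bibitem{WangWatson} S. Wang and J. D. Watson, arXiv:2612.29705 (2026).
\bibitem{Mizuta} K. Mizuta, \emph{On the commutator scaling in Hamiltonian simulation with multi-product formulas}, arXiv:2507.06557 (2025).
\bibitem{MWW} A. R. Mazumder, J. D. Watson, and S. Wang, arXiv:2608.13862 (2026).
\bibitem{WangLind} X. Wang, S. Zhou, X. Wang, Y.-C. Zheng, S. Zhang, and T. Li, arXiv:2603.28602 (2026).
\bibitem{ML} P. Mohammadipour and X. Li, arXiv:2502.20673 (2025).
\bibitem{Hakkaku} S. Hakkaku, Y. Suzuki, Y. Tokunaga, and S. Endo, arXiv:2503.05052 (2025).
\bibitem{MTE} K. Murota, S. Todo, and S. Endo, arXiv:2603.11527 (2026).
\bibitem{Zhou} S. Zhou \emph{et al.}, arXiv:2609.11508 (2026).
\bibitem{MDK} K. Murota, J. W. Dai, and B. Koczor, arXiv:2611.37887 (2026).
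\bibitem{HNCC} X. Wang, S. Zhou, Z. Wang, P. Zeng, J. Sun, Q. Zhao, T. Gur, and T. Li, arXiv:2607.11856 (2026).
\bibitem{Sheng} Q. Sheng, IMA J. Numer. Anal. \textbf{9}, 199 (1989).
\bibitem{GK} D. Goldman and T. J. Kaper, SIAM J. Numer. Anal. \textbf{33}, 349 (1996).
\bibitem{BC} S. Blanes and F. Casas, Appl. Numer. Math. \textbf{54}, 23 (2005).
\bibitem{Krebsbach} M. Krebsbach, B. Trauzettel, and A. Calzona, Phys. Rev. A \textbf{106}, 062436 (2022).
\bibitem{Trefethen} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, Philadelphia, 2013), Chap.~11.
\bibitem{Kaiser} J. F. Kaiser and R. W. Schafer, IEEE Trans. Acoust. Speech Signal Process. \textbf{28}, 105 (1980).
\bibitem{Takagi} R. Takagi, H. Tajima, and M. Gu, Phys. Rev. Lett. \textbf{131}, 210602 (2023).
\bibitem{KMS} T. Kuwahara, T. Mori, and K. Saito, Ann. Phys. \textbf{367}, 96 (2016).
\bibitem{Strichartz} R. S. Strichartz, J. Funct. Anal. \textbf{72}, 320 (1987).
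\end{thebibliography}

\end{document}
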